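\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[body={17cm,23cm}]{geometry}
\allowdisplaybreaks[1]
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cS}{{\cal S}}
\newcommand{\bt}{{\bf t}}
\newcommand{\bn}{{\bf n}}
\newcommand{\Ii}{I\setminus i}
\newcommand{\Iij}{I\setminus ij}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE\bf Ghost-free de Sitter solutions\\[2mm] of intersecting brane-worlds with induced gravity}\\[1cm]
{\large\bf Abstract}
\end{center}
\begin{quote}
We determine which de Sitter solutions of intersecting brane-worlds with induced gravity are free of ghosts. The bulk is flat or de Sitter, while the number of branes, their angles, tensions and Planck masses are arbitrary. Each brane and each intersection carries an explicit finite matrix, and ghosts are absent if and only if all these matrices are positive. It follows that every solution with a flat bulk and tensionless codimension one branes has a ghost. However, if the branes that contain our 3-brane have negative tension, an empty 3-brane can accelerate without ghosts in a flat bulk of infinite volume, in any codimension. In a 6d spacetime we also find the exact condition for the absence of tachyons. We use it to construct linearly stable self-accelerating solutions, and to find the range of tensions in which the selftuning solutions are stable.
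\end{quote}

\tableofcontents

\section{Introduction}

In the DGP model \cite{dgp}, an empty brane can undergo de Sitter expansion \cite{deffayet}. This solution has a ghost \cite{lpr,koyama}. Changing the tension slightly only moves the ghost between a scalar mode and a massive graviton lying below the Higuchi bound $m^2=2H^2$ \cite{higuchi}, and the same happens when a second brane is added \cite{ikt}. A stability analysis in de Sitter space must therefore control both sectors together.

Corradini, Koyama and Tasinato \cite{ckt,ckt2} looked for a way out in higher codimension. They placed our 3-brane at the intersection of codimension one branes, with induced gravity terms on all of them, and found self-accelerating and selftuning solutions. They expected ghosts in the former, and left open both the coupling of these ghosts to matter and the stability of the latter.

The closest results on stability concern {\it flat} 3-branes. In the 6d cascading model a ghost is absent above a critical tension \cite{cascading,drkt,sbisa}, and a similar phenomenon occurs for a regularised codimension two brane \cite{ens}. De Sitter solutions of the cascading model were obtained in \cite{minamitsuji,moyassari}, without a calculation of their perturbations. To our knowledge, no ghost criterion has been given for curved intersecting or nested branes.

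In this paper we derive such a criterion, for any number of branes at any angles. We show that a single quadratic form gives the norms of the scalars and of the longitudinal polarisations of all massive gravitons and vectors. This form contains no derivatives, so its sign can be read off without solving for any mode. For the gravitons, the link is an identity of the Bochner--Reilly type \cite{reilly}. In smooth compactifications, the related Lichnerowicz estimate is known to enforce the Higuchi bound \cite{hlz} (see \cite{lust} for a recent discussion). Here the identity acquires terms on every brane and every intersection, and these can have either sign.

The criterion confirms that the self-accelerating solutions of \cite{ckt} have a ghost. It also reveals other self-accelerating solutions which do not. By self-acceleration we mean that the 3-brane has neither matter nor tension, and that no vacuum energy in the system is positive. Throughout we work at linear order, with thin branes, and with perturbations that respect the $Z_2$ symmetries.

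\section{De Sitter configurations of branes}

We consider $N$ codimension one branes in $4+N$ dimensions, each the fixed surface of a $Z_2$ symmetry. For $I\subset\{1,\dots,N\}$, let $\Sigma_I$ be the intersection of the branes in $I$. Thus $\Sigma_\emptyset$ is the bulk, and the full intersection $\Sigma_\cap$ is our 3-brane. The space $\Sigma_I$ has dimension $4+n$, with $n=N-|I|$, Planck mass $M_I>0$ and vacuum energy $\Lambda_I$. It is enough to study one of the $2^N$ copies of the bulk, a wedge with dihedral angles between $0$ and $\pi$. Counting copies, we define
\be
w_I=2^nM_I^{n+2},\qquad \tau_I=2^n\Lambda_I .
\ee

On a given $\Sigma_I$, and for $i,j\in I$, we abbreviate $w=w_I$, $u_i=w_{\Ii}$ and $u_{ij}=w_{\Iij}$. Since $\Sigma_I$ is a boundary of $\Sigma_{\Ii}$, it has there an outward unit normal $\bt_i$ and an extrinsic curvature $K^{(i)}_{AB}$. It is also a corner of $\Sigma_{\Iij}$, with opening angle $\alpha_{ij}$. If $\bn_i$ is the outward normal of $\Sigma_{\Ii}$ in $\Sigma_{\Iij}$, then
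\be\label{angle}
\bt_j=\cos\alpha_{ij}\,\bt_i+\sin\alpha_{ij}\,\bn_i .
\ee
Including the boundary and corner terms \cite{hayward}, the action is
\be\label{action}
S=\sum_I\int_{\Sigma_I}\sqrt{-g}\,\Big[\frac w2R-\tau_I+\sum_iu_iK^{(i)}+\sum_{i<j}u_{ij}\Big(\frac\pi2-\alpha_{ij}\Big)\Big].
\ee
Its variation is $-\frac12\sum_I\int E^{AB}\delta g_{AB}$, where on each $\Sigma_I$
\be\label{eom}
E_{AB}=wG_{AB}+\sum_iu_i\big(K^{(i)}_{AB}-K^{(i)}g_{AB}\big)+\Big[\tau_I-\sum_{i<j}u_{ij}\Big(\frac\pi2-\alpha_{ij}\Big)\Big]g_{AB}.
\ee
Invariance under diffeomorphisms gives the Bianchi identities
\be\label{bianchi}
\nabla^AE^I_{AB}=\sum_i\bt_i^AE^{\Ii}_{AB}.
\ee

As in \cite{ckt}, we take the bulk metric $(Ht+{\bf k}\cdot{\bf z})^{-2}(\eta_{\mu\nu}dx^\mu dx^\nu+d{\bf z}^2)$, with the branes on independent hyperplanes through ${\bf z}=0$. We assume $H>0$, and that the bulk curvature $\kappa=H^2-{\bf k}^2$ is non-negative. Setting $t=\eta\cosh\omega$ and $|{\bf z}|=\eta\sinh\omega$ gives
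\be
ds^2=\rho^2\,\hat g_{\mu\nu}dx^\mu dx^\nu+\gamma_{ab}\,dy^ady^b,\qquad \rho^{-1}=H\cosh\omega+{\bf k}\cdot\hat{\bf z}\,\sinh\omega .
\ee
Here $\hat g$ is the unit de Sitter metric and $\rho^{-2}\gamma$ is the unit hyperbolic metric, in which the branes are totally geodesic. There is a horizon at $\rho=0$. From now on $\nabla_\mu$ and $\Box$ refer to $\hat g$. We denote by $D_a$ the transverse covariant derivative on each $\Sigma_I$, and set $r_a=D_a\ln\rho$.

Each $\Sigma_I$ is maximally symmetric, with Hubble parameter $H_I$. Its transverse space has constant curvature $H_I^2$, and
\be\label{warp}
D_ar_b=-r_ar_b-H_I^2\gamma_{ab},\qquad r^2=\rho^{-2}-H_I^2 .
\ee
Moreover $K^{(i)}_{AB}=K_ig_{AB}$, where $K_i=\bt_i\cdot r$ is constant and $H_I^2=H_{\Ii}^2+K_i^2$. The field equations reduce to
\be\label{background}
\tau_I=\frac{(n+2)(n+3)}2\,wH_I^2+(n+3)\sum_iu_iK_i+\sum_{i<j}u_{ij}\Big(\frac\pi2-\alpha_{ij}\Big).
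\ee
These are the conditions of \cite{ckt}, extended to general angles for $N>2$.\footnote{For $N=2$, the labels of $M_{5,1}$ and $M_{5,2}$ in the condition at the intersection are interchanged with respect to \cite{ckt}. This does not affect the solutions found there.}

\section{Linear perturbations}

In this section and the next, masses are measured in units of $H$, so that $\rho=1$ on the 3-brane.

\subsection{Deformations of the transverse space}

Let $2f_{ab}$ be the perturbation of the transverse metric induced on $\Sigma_I$, and $f$ the trace of $f_{ab}$. Let $X$ be the displacement of $\Sigma_I$, with components $\zeta_i=\bt_i\cdot X$. We call the collection $\Phi=(f_{ab},\zeta_i)$, for all $I$ at a fixed 4d point, a {\it profile}. A transverse diffeomorphism $\xi$ generates the profile
\be\label{gauge}
P\xi=\big(D_{(a}\xi_{b)},\,-\bt_i\cdot\xi\big),
\ee
where the first entry contains the part of $\xi$ tangent to $\Sigma_I$.

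The norms of the modes will be given by the quadratic form
\be\label{form}
\langle\Phi,\Phi\rangle=\sum_I\int\rho^2\Big[w\Big(f_{ab}f^{ab}+\frac{f^2}2\Big)+Zf+\frac{3Z^2}{2w}+\zeta\cdot L\zeta\Big],\qquad Z=\sum_iu_i\zeta_i .
\ee
The integrals run over the transverse spaces, and
\be
L_{ii}=(n+3)u_iK_i+\sum_{j\neq i}u_{ij}\cot\alpha_{ij},\qquad L_{ij}=-\frac{u_{ij}}{\sin\alpha_{ij}}\quad(i\ne j).
\ee
We admit all profiles that are square integrable with weight $\rho^2$. As usual with localised kinetic terms, the components on different $\Sigma_I$ are independent in this completed space. Completing the square in $f$, the bracket in (\ref{form}) becomes
\be\label{square}
w\Big(f_{ab}-\frac fn\gamma_{ab}\Big)^2+\frac{n+2}{2n}\,w\Big(f+\frac{nZ}{(n+2)w}\Big)^2+\zeta\cdot C_I\zeta,
\ee
where the first two terms are absent for $n=0$, and
\be\label{C}
(C_I)_{ij}=L_{ij}+\frac{n+3}{n+2}\,\frac{u_iu_j}{w}.
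\ee
Hence the form is positive exactly when all the constant matrices $C_I$ are.

\subsection{Scalar modes}

Consider a perturbation in longitudinal gauge, $g_{\mu a}=0$ and $g_{\mu\nu}=\rho^2(1+2\sigma)\hat g_{\mu\nu}$, with arbitrary dependence on $x$. The traceless part of the linearised $E_{\mu\nu}$ is that of $-\nabla_\mu\nabla_\nu[w(2\sigma+f)+Z]$. We therefore set, on each $\Sigma_I$,
\be\label{sigma}
\sigma=-\frac12\Big(f+\frac Zw\Big),\qquad \Pi_{ab}=w(f_{ab}-\sigma\gamma_{ab}),\qquad \Pi_i=(L\zeta)_i-u_i(3\sigma+f).
\ee
To linearise the other components of (\ref{eom}) we use
\begin{align}
\delta G_{\mu a}&=\nabla_\mu\big[D^bf_{ab}-D_af+2r^bf_{ab}+r_af-3D_a\sigma\big],\nonumber\\
\delta K^{(i)}_{\mu a}&=-\nabla_\mu\big[D_a\zeta_i-r_a\zeta_i+\bt_i^bf^{\Ii}_{ab}\big].
\end{align}
The terms with 4d derivatives are $\rho^{-2}\Box[(3\sigma+f)\gamma_{ab}-f_{ab}]$ in $\delta G_{ab}$, and $-\rho^{-2}\Box\zeta_i$ in $\delta K^{(i)}$. Then
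\be\label{linear}
E_{\mu a}=\nabla_\mu\Big[\rho^{-2}D^b(\rho^2\Pi_{ab})-\sum_i\bt_i^b\Pi^{\Ii}_{ab}\Big],\qquad E_{ab}=-\rho^{-2}\Box\Pi_{ab}+\dots,
\ee
where the dots contain no 4d derivatives.

The fields on $\Sigma_I$ are induced from those on $\Sigma_{\Ii}$. Writing a subscript $t$ for contraction with $\bt_i$, we have
\be\label{kinematic}
\sigma^I=\sigma^{\Ii}+K_i\zeta_i,\qquad f^I=f^{\Ii}-f^{\Ii}_{tt}+nK_i\zeta_i,\qquad Z^{\Ii}=(n+3)u_iK_i\zeta_i-(L\zeta)_i,
\ee
where the last relation follows from (\ref{angle}). Using the last two relations and (\ref{sigma}), one finds $\Pi^{\Ii}_{tt}-\Pi_i=3u_i(\sigma^I-\sigma^{\Ii}-K_i\zeta_i)$. The profile is thus subject to the constraints
\be\label{constraints}
\rho^{-2}D^b(\rho^2\Pi_{ab})=\sum_i\bt_i^b\Pi^{\Ii}_{ab},\qquad \Pi^{\Ii}_{tt}=\Pi_i .
\ee

These have a simple meaning. The bilinear form associated with (\ref{form}) is
\be\label{bilinear}
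\langle\Phi,\Phi'\rangle=\sum_I\int\rho^2\Big(\Pi^{ab}f'_{ab}+\sum_i\Pi_i\zeta'_i\Big).
\ee
Set $\Phi'=P\xi$ and integrate by parts. The coefficients of the tangential and normal components of $\xi$ on each $\Sigma_I$ are precisely the two constraints. So the scalar modes form the space
\be
\cS=\{\Phi:\ \langle\Phi,P\xi\rangle=0\ \text{ for all }\xi\}.
\ee

For $\Phi(x)\in\cS$, the $\nu$ component of (\ref{bianchi}) shows that the trace of $E_{\mu\nu}$ vanishes too, and only $E_{ab}$ survives. The quadratic action is $-\frac14\sum_I\int E^{AB}\delta g_{AB}$, evaluated in coordinates where the branes are at rest. Passing to these coordinates adds $2\nabla_{(A}X_{B)}$ to $\delta g_{AB}$, which by (\ref{bianchi}) contributes only boundary terms. With (\ref{linear}), (\ref{constraints}) and (\ref{bilinear}) we obtain
\begin{align}
S_{\rm scalar}&=-\frac12\int d^4x\sqrt{-\hat g}\,\sum_I\int\rho^4\Big(f^{ab}E_{ab}+\sum_i\zeta_iE^{\Ii}_{tt}\Big)\nonumber\\
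&=\frac12\int d^4x\sqrt{-\hat g}\,\big[\langle\Phi,\Box\Phi\rangle-V(\Phi)\big],\label{scalaraction}
\end{align}
where $V$ contains no 4d derivatives. The form (\ref{form}) is therefore the kinetic matrix of the scalars.

\subsection{Gravitons and vectors}

The remaining perturbations have $\Phi=0$, and can be written as
\be
ds^2=\rho^2(\hat g_{\mu\nu}+h_{\mu\nu})(dx^\mu+A^\mu_ady^a)(dx^\nu+A^\nu_bdy^b)+\gamma_{ab}\,dy^ady^b .
\ee
They do not mix with $\cS$, because the mixing terms are proportional to $E_{\mu\nu}$ and $E_{\mu a}$ of the scalar perturbation. The angles are unperturbed, and the boundary terms in (\ref{action}) cancel the total derivatives in the Gauss--Codazzi decomposition of $R$. After using (\ref{background}), the quadratic Lagrangian is
\be\label{hA}
\sum_Iw\int\Big[\rho^2{\cal L}_{\rm EH}(h)-\frac{\rho^4}8\big(\Theta_{a\mu\nu}\Theta^{a\mu\nu}-\Theta_{a\mu}{}^\mu\,\Theta^{a\nu}{}_\nu\big)-\frac{\rho^6}8F^\mu_{ab}F_\mu^{ab}\Big].
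\ee
Here $\Theta_{a\mu\nu}=D_ah_{\mu\nu}-2\nabla_{(\mu}A_{\nu)a}$, $F=dA$ is the transverse exterior derivative, and ${\cal L}_{\rm EH}$ is the quadratic Einstein Lagrangian on unit de Sitter space.

For functions and one-forms on the transverse space, define
\be
\|\psi\|^2=\sum_Iw\int\rho^2\psi^2,\qquad \|A\|^2=\sum_Iw\int\rho^4A_aA^a,\qquad \|dA\|^2=\frac12\sum_Iw\int\rho^6F_{ab}F^{ab}.
\ee
In terms of $\xi_a=\rho^2A_a$, the adjoint of $d$ is
\be\label{adjoint}
d^\dagger A=-D\cdot\xi-2\,r\cdot\xi+\frac1w\sum_iu_i\,\bt_i\cdot\xi .
\ee
A $y$-dependent 4d diffeomorphism removes the gradient part of $A_\mu$, so we may take $d^\dagger A_\mu=0$. Then $h$ and $A$ decouple in (\ref{hA}). The field $h$ describes Fierz--Pauli gravitons with $m^2=d^\dagger d$, and $A$ describes Proca fields with $m^2=d^\dagger d-6$. The shift by $6$ comes from commuting two 4d derivatives. Since $w_I>0$, the transverse polarisations have positive norm. The longitudinal ones have positive norm when $m^2>2$ for a massive graviton \cite{higuchi}, and when $m^2>0$ for a vector.

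We now relate these two conditions to (\ref{form}). On each $\Sigma_I$ introduce
\be
J_a=\xi_a\,D\cdot\xi-\xi^bD_b\xi_a+4(r\cdot\xi)\,\xi_a-r_a\,\xi^2 .
\ee
Use (\ref{warp}), commute two derivatives, and substitute $D_{[a}\xi_{b]}=r_a\xi_b-r_b\xi_a+\frac12\rho^2F_{ab}$. This gives
\be\label{divergence}
\frac32(D\cdot\xi+2r\cdot\xi)^2+\frac{\rho^4}4F_{ab}F^{ab}-\frac{3\xi^2}{\rho^2}
=D_{(a}\xi_{b)}D^{(a}\xi^{b)}+\frac12(D\cdot\xi)^2+\frac1{\rho^2}D^a(\rho^2J_a).
\ee
Multiply by $w\rho^2$, integrate, and sum over $I$. With $\xi_i=\bt_i\cdot\xi$, the flux from $\Sigma_{\Ii}$ through $\Sigma_I$ is
\be
u_i\rho^2\big[\xi_i\,D\cdot\xi-\xi\cdot D\xi_i+4\xi_i\,r\cdot\xi+(n+3)K_i\xi_i^2\big],
\ee
where $\xi$ and $D$ are now tangent to $\Sigma_I$. Integrating the second term by parts turns the bracket into $2\xi_iD\cdot\xi+6\xi_i\,r\cdot\xi+(n+3)K_i\xi_i^2$. It also leaves on each corner the term
\be
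-u_{ij}\rho^2\big(\xi_i\,\bn_i\cdot\xi+\xi_j\,\bn_j\cdot\xi\big)=u_{ij}\rho^2\,\frac{(\xi_i^2+\xi_j^2)\cos\alpha_{ij}-2\xi_i\xi_j}{\sin\alpha_{ij}} .
\ee
For the profile $P\xi$ we have $Z=-\sum_iu_i\xi_i$, so the fluxes add up to $\rho^2[\zeta\cdot L\zeta-2Z(D\cdot\xi+3r\cdot\xi)]$. On the other hand, by (\ref{adjoint}), $\frac32w(d^\dagger A)^2$ exceeds $w$ times the first term of (\ref{divergence}) by $3Z(D\cdot\xi+2r\cdot\xi)+3Z^2/2w$. The terms in $r\cdot\xi$ cancel, and the rest is (\ref{form}):\footnote{The horizon and infinity do not contribute, because $\rho^{-2}\gamma$ is complete and there are cut-off functions with $\rho|D\varphi|\to0$ uniformly. The modes are also regular enough at the edges. On a Lipschitz domain, a one-form whose curl, divergence and tangential trace are square integrable has a square integrable normal trace. On a convex domain, if the tangential trace vanishes, all its first derivatives are square integrable \cite{regularity}. Apply the first fact from the bulk down to the 3-brane, which makes each divergence in (\ref{adjoint}) square integrable. Then apply the second in the opposite order, subtracting at each step an extension of the boundary values. Convexity holds because $\alpha_{ij}<\pi$.}
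\be\label{identity}
\langle P\xi,P\xi\rangle=\frac32\|d^\dagger A\|^2+\frac12\|dA\|^2-3\|A\|^2 .
\ee
The gradient and divergence-free parts of $A$ contribute separately to the right hand side. For a graviton wave function $\psi$, with $A=d\psi$, and for a vector wave function $A$, it equals respectively
\be\label{norms}
\frac32\,m^2(m^2-2)\,\|\psi\|^2,\qquad \frac12\,m^2\|A\|^2 .
\ee

\subsection{Conditions for the absence of ghosts}\label{criterion}

We call a solution ghost free if its scalars, and the longitudinal polarisations of its gravitons and vectors, all have strictly positive norm. By (\ref{scalaraction}) and (\ref{norms}), this means that $\langle\Phi,\Phi\rangle$ is positive both on $\cS$ and on the profiles $P\xi$. This formulation includes the continuous spectrum. We leave aside the borderline solutions with $\det C_I=0$ for some $I$. Our main result is the following:
\begin{quote}
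{\it A de Sitter solution is ghost free if and only if the matrix $C_I$ in (\ref{C}) is positive definite on every brane and every intersection.}
\end{quote}

Suppose first that all $C_I$ are positive. Then (\ref{form}) is a Hilbert norm, and the space of profiles is the orthogonal sum of $\cS$ and the closure of the $P\xi$. The latter part is gauge, so the three towers above exhaust the perturbations. It remains to check that $P\xi\neq0$ for $\xi\ne0$. If $P\xi=0$, then $\xi$ is a Killing vector tangent to all the branes. It vanishes on the 3-brane and along the $N$ edges of the wedge, whose directions span the transverse space. Hence $\xi=0$.

Conversely, suppose that the solution is ghost free. A profile orthogonal to all $P\xi$ and to $\cS$ belongs to $\cS$ and has zero norm, so it vanishes. The form is bounded and has a bounded inverse, because $\det C_I\ne0$. Therefore the sums $P\xi+\Phi$ with $\Phi\in\cS$ are dense. The form is non-negative on them, and so on all profiles. By (\ref{square}), every $C_I$ is positive. This completes the proof.

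On a codimension one brane $\Sigma_i$, whose extrinsic curvature we denote by $k_i$, the matrix is a number:
\be\label{beta}
C_i=\frac{N+2}{N+1}\,\frac{w_\emptyset^2}{w_i}\,\beta_i,\qquad \beta_i=1+(N+1)\frac{w_i}{w_\emptyset}\,k_i .
\ee
For $N=1$ this gives $\beta=1\pm2Hr_c$, with $r_c=M_4^2/2M_5^3$. We recover the known result that the self-accelerating branch has a ghost for $Hr_c>1/2$ \cite{lpr,koyama}.

For $N\ge2$ and $\beta_i<0$ we can exhibit a scalar of strictly negative norm. In the bulk, the first constraint in (\ref{constraints}) is solved by
\be\label{airy}
\rho^2\Pi_{ab}=D_aD_bU-\big[D^2U+(N-1)\kappa U\big]\gamma_{ab}
\ee
for any $U$. Choose $U=\ell^{-2}\varphi(y)\cos(\ell y^1)$ on $\Sigma_i$, with $\varphi$ supported away from the edges. Extend it to a depth $1/\ell$ with normal derivative $k_iU$, so that the mixed normal--tangential components of $\Pi_{ab}$ vanish on $\Sigma_i$. The constraints on $\Sigma_i$ are then solved by $\Pi^{i}_{ab}=0$ and $\zeta=\Pi^\emptyset_{tt}/C_i$. For large $\ell$ the bulk contributes $O(1/\ell)$ to the norm, while $\int\rho^2C_i\zeta^2$ tends to a negative constant.

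\section{The scalar spectrum in 6d spacetime}\label{sixd}

Positive norms do not exclude tachyonic scalars. For $N=2$ we can settle this question as well. We divide the action by $4M_6^4$, so that the bulk has unit weight, and the 4-branes and the 3-brane have weights
\be
a_i=\frac{M_{5,i}^3}{2M_6^4},\qquad b=\frac{M_4^2}{4M_6^4}.
\ee
It is convenient to relabel, so that $\bt_i$ and $K_i$ refer to the direction {\it along} $\Sigma_i$. From (\ref{angle}) and (\ref{background}),
\be\label{bg6}
K_1=\frac{k_2+k_1\cos\alpha}{\sin\alpha},\quad K_2=\frac{k_1+k_2\cos\alpha}{\sin\alpha},\quad
\frac{\lambda}{4M_6^4}=3bH^2+3\sum_ia_iK_i+\frac\pi2-\alpha,
\ee
where $\lambda$ is the tension of the 3-brane. With $\beta_i=1+3a_ik_i$ and $c_i=a_i/\beta_i$, we define
\begin{gather}
\cA_0=\frac{3\big[a_1c_2+a_2c_1+(a_1c_1+a_2c_2)\cos\alpha\big]}{\sin\alpha},\qquad \cB_0=1+\frac{3(a_1K_2+a_2K_1)}{\sin\alpha},\nonumber\\
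\cD=1-\frac{3(c_1K_2+c_2K_1)}{\sin\alpha},\qquad \mu=\frac{3K_1K_2}{\sin\alpha},\qquad \cA=\cA_0-2b\cD,\qquad \cB=\cB_0+2b\mu .
\end{gather}
Substituting (\ref{bg6}) and $a_i-c_i=3k_ia_ic_i$, one checks that
\be\label{unimodular}
\cB\cD+\mu\cA=1,\qquad \cB=-\frac1{4M_6^4}\frac{\partial\lambda}{\partial\alpha}\Big|_{k_1,k_2}.
\ee
The matrix $C_\cap$ has determinant $\beta_1\beta_2\cA/2b$, and its value on the vector $(a_2,-a_1)$ is $\beta_1\beta_2\cA_0/3$. So the solution is ghost free if and only if
\be\label{ghostfree6}
\beta_1>0,\qquad\beta_2>0,\qquad\cA_0>0,\qquad\cA>0 .
\ee

\subsection{Master equation}

We assume that both 4-branes are curved, so that they end on the horizon. Consider a scalar mode with $\Box=m^2$. In two transverse dimensions, (\ref{airy}) is the general solution of the bulk constraint, and we write $U=\rho\chi$. The remaining bulk equations are known \cite{master}, up to a change of signature:
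\be
(D_aD_b+\kappa\gamma_{ab})\Big\{\rho\big[\rho^4D\cdot(\rho^{-2}D\chi)+m^2\chi\big]\Big\}=0 .
\ee
For $m^2\neq0,-4$, the three integration constants can be absorbed in the ambiguity of $U$. Then
\be\label{bulkmaster}
\rho^4D\cdot(\rho^{-2}D\chi)+m^2\chi=0,\qquad \sigma=-\frac14\Pi^a{}_a=\frac{r\cdot D\chi}\rho-\frac{m^2\chi}{4\rho^3}.
\ee
These relations imply
\be
m^2(m^2+4)\chi=-4\rho^3\big[(m^2+4)\sigma+4\rho^2(r\cdot D\sigma-f_{ab}r^ar^b)\big].
\ee
Thus $\chi$ is a local function of the profile, and a normalisable mode has $\int\rho^{-4}\chi^2<\infty$.

On $\Sigma_i$, let a prime denote the derivative along the brane, towards the intersection, and $\perp$ the outward normal component. Let $\Pi$ be the single component of $\Pi_{ab}$ on this brane. The first constraint reads $(\rho^2\Pi)'=(\rho\,\partial_\perp\chi)'$. Normalisability at the horizon removes the integration constant, so $\Pi=\partial_\perp\chi/\rho$. By (\ref{sigma}) and (\ref{kinematic}) we also have $\Pi=-3a_i\sigma-\beta_iX_\perp$, with $\sigma$ the bulk field. Hence
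\be\label{bending}
\rho X_\perp=-\partial_\perp\chi+3c_i\Big(\frac{m^2\chi}{4\rho^2}-\frac{\rho'}\rho\chi'\Big).
\ee
The second constraint is $\Pi_{\perp\perp}=\Pi/3a_i+4X_\perp/3c_i$, and (\ref{airy}) gives $\rho^2\Pi_{\perp\perp}=-\rho\chi''-2\rho'\chi'-k_i\rho\,\partial_\perp\chi$. Combining them,
\be\label{branemaster}
\partial_\perp\chi=c_i\big[\rho^2(\rho^{-2}\chi')'+m^2\rho^{-2}\chi\big].
\ee
The last equation on $\Sigma_i$ is automatic: (\ref{bianchi}) gives $(\rho^4E_{tt})'=0$, and the constant vanishes at the horizon.

At the intersection, the two relations (\ref{bending}) determine the vector $X$. With $\Gamma=\sum_ic_i\chi'|_{\Sigma_i}$ evaluated there, and $\sigma_\cap=\sigma+r\cdot X$, we find
\be\label{corner}
\sigma_\cap=-\frac14\cD m^2\chi_\cap-\mu\Gamma,\qquad Z=\sum_ia_i\,\bt_i\cdot X=\frac14\cA_0m^2\chi_\cap-\cB_0\Gamma .
\ee
The condition $2b\sigma_\cap+Z=0$ from (\ref{sigma}) becomes
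\be\label{cornermaster}
4\cB\,\Gamma=\cA\,m^2\chi_\cap .
\ee
Eqs.~(\ref{bulkmaster}), (\ref{branemaster}) and (\ref{cornermaster}) form a closed eigenvalue problem. Multiplying by $\chi$ and integrating by parts gives
\be\label{rayleigh}
Q=m^2\Big(W+\frac{\cA}{4\cB}\chi_\cap^2\Big),
\ee
where
\be
Q=\int\frac{|D\chi|^2}{\rho^2}+\sum_ic_i\int_{\Sigma_i}\frac{\chi'^2}{\rho^2},\qquad W=\int\frac{\chi^2}{\rho^4}+\sum_ic_i\int_{\Sigma_i}\frac{\chi^2}{\rho^4}.
\ee
If (\ref{ghostfree6}) holds and $\cB>0$, all the weights are positive. The problem is then self-adjoint, with non-negative spectrum.

The only negative value of $m^2$ left is $m^2=-4$, which we excluded above. It is the mass of the DGP radion \cite{koyama} and of the fluctuations of a bubble wall \cite{gv}. Such modes, when present, have positive norm by Section \ref{criterion}, and they do not destabilise the de Sitter geometry. Indeed, the curvature perturbation that they induce is proportional to $(\nabla_\mu\nabla_\nu+\hat g_{\mu\nu})\sigma_\cap$, whose orthonormal components decay at least as the inverse of the scale factor. We call a solution {\it stable} if it is ghost free and has no other mode with $m^2<0$.

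\subsection{Response to matter}

A conserved scalar source on the 3-brane has the form $T_{\mu\nu}=[\hat g_{\mu\nu}(\Box+3)-\nabla_\mu\nabla_\nu]{\cal T}$, with trace $T=3(\Box+4){\cal T}$. It changes the last condition into $2b\sigma_\cap+Z={\cal T}$. Let $\chi$ solve (\ref{bulkmaster}) and (\ref{branemaster}) with $m^2=z$, and write $\Gamma=Y(z)\chi_\cap$. Then (\ref{corner}) gives the exact response
\be\label{response}
\sigma_\cap=-\frac{\cD z+4\mu Y(z)}{\cA z-4\cB Y(z)}\,\frac{T}{3(z+4)},\qquad z=\Box .
\ee
For $z\to-\infty$ the terms on the 4-branes dominate, and $Y\simeq(c_1+c_2)\sqrt{-z}$.

Suppose that the solution is ghost free but $\cB<0$. For $z\le0$, $Y$ is the minimum of $Q-zW$ at $\chi_\cap=1$. It is positive, also at $z=0$ since constants are not normalisable, and $dY/dz=-W$. The denominator $\cA z-4\cB Y$ therefore vanishes at some $z=m^2<0$. By (\ref{unimodular}) and (\ref{rayleigh}), near this point
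\be
\frac{\sigma_\cap}T\simeq\frac{m^4}{12\,\cB^2Q}\,\frac1{(z+4)(m^2-z)} .
\ee
Positive norms allow only simple poles, and away from $z=-4$ the coefficient of $1/(m^2-z)$ must be positive. Hence $-4<m^2<0$, and this mode is a true tachyon. We conclude that, for $\cB\neq0$,
\be\label{stable6}
\text{\it the solution is stable if and only if }\ \beta_1,\ \beta_2,\ \cA_0,\ \cA,\ \cB\ \text{\it are all positive.}
\ee
By (\ref{unimodular}), the last condition says that adding tension to the 3-brane closes the wedge.

At short distances the transverse traceless response is that of 4d gravity with Planck mass $M_4$. Eq.~(\ref{response}) instead gives $\sigma_\cap/{\cal T}\to(1-\cA_0/\cA)/2b$, where general relativity would give $1/2b$. The difference is the exchange of a scalar with squared coupling $\cA_0/6b\cA$. In the linear theory, Newton's constant at short distances is thus
\be\label{newton}
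G_{\rm eff}=G_4\Big(1+\frac{\cA_0}{3\cA}\Big),\qquad G_4=\frac1{8\pi M_4^2}.
\ee

\section{Self-accelerating configurations}

We now take a flat bulk and restore $H$. The transverse space is part of a Euclidean half-space $\rho>0$, and a curved codimension one brane is part of a hemisphere of radius $1/|k_i|$. The bulk lies inside it for $k_i>0$ and outside it for $k_i<0$. Eq.~(\ref{background}) on this brane becomes
\be\label{tension}
\tau_i=\frac{N+2}2\,w_\emptyset\,k_i\,(1+\beta_i).
\ee

\subsection{Tensionless branes}

Since $H^2={\bf k}^2>0$, at least one $k_i$ is non-zero. If that brane has no tension, then $\beta_i=-1$. Hence {\it every de Sitter solution with a flat bulk and tensionless codimension one branes has a ghost}. This holds for any $N$, any angles, any Planck masses and any tensions at the intersections, and it covers all the self-accelerating solutions of \cite{ckt}. More generally, a bulk of infinite volume requires all $k_i\leq0$. By (\ref{tension}), each curved codimension one brane must then have negative tension if ghosts are to be avoided.

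The same analysis applies to the 6d cascading model, which consists of two copies of the wedge rather than four. This changes the weights and replaces $\pi/2$ by $\pi$ in (\ref{action}), but leaves the form of the perturbation equations intact. Both self-accelerating branches of \cite{minamitsuji} have $\beta=-1$, and so both have a ghost.

To see how the ghost couples to matter, consider the symmetric 6d solutions, $a_i=a$ and $k_i=k<0$. We set
\be
p=-3ak,\qquad q=3bk^2,\qquad s=\sin\frac\alpha2,\qquad v=\tan\frac\alpha2,\qquad\theta=\frac\pi2-\alpha .
\ee
Then $\beta=1-p$, $K_i=k/v$ and $H=|k|/s$. The condition $\lambda=0$ reads
\be\label{empty}
q=s^2\Big(\frac{2p}v-\theta\Big),
\ee
and the quantities of Section \ref{sixd} reduce to
\be\label{symmetric}
\cA_0=\frac{6a^2}{\beta v},\qquad\frac\cA{\cA_0}=1-\frac q{p^2}\Big(v+\frac pv\Big),\qquad \cB=1-\frac p{s^2}+\frac q{s^2v},\qquad\cD=1+\frac p{\beta s^2}.
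\ee
The symmetric solution of \cite{ckt} has $p=2$, for which
\be
\frac\cA{\cA_0}=-\cos^2\frac\alpha2+\frac{\theta v}4\Big(1+\cos^2\frac\alpha2\Big).
\ee
This is negative at every angle. That is clear for $\theta\le0$, while for $\theta>0$ we have $\theta v<1$ and $\cos^2(\alpha/2)>1/2$. The ghost therefore gives a repulsive force between sources on the 3-brane, and this force has gravitational strength. For instance, (\ref{newton}) gives $G_{\rm eff}=G_4/3$ at a right angle.

\subsection{Stable self-accelerating solutions in 6d spacetime}

Let us keep $\lambda=0$ and take $0<p<1$. The bulk is flat and has infinite volume. The 4-branes have negative tension and $\beta>0$, and they lie in the 6d analogue of the window $Hr_c<1/2$ of the DGP model. In that model the negative tension has to sit on our own brane, whereas here our brane is empty. By (\ref{stable6}) and (\ref{symmetric}), the solution is stable exactly when
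\be\label{window}
0<q<\frac{p^2}{v+p/v},\qquad \cB>0,
\ee
with $q$ given by (\ref{empty}).

These conditions can be met at every angle $0<\alpha<\pi/2$. At $p=\theta v/2$ we have $q=0$ and $\cA/\cA_0=1$. At $p=1$ we have $\cA/\cA_0=\theta v-1<0$. Hence $\cA$ has a first zero $p_+$ between these two values. There (\ref{unimodular}) gives $\cB=1/\cD>0$, so all $p$ slightly below $p_+$ give stable solutions.

As an example, take $\alpha=\pi/3$ and $p=1/6$, so that $q=(2\sqrt3-\pi)/24$. In terms of the original parameters,
\be
\Lambda_B=\lambda=0,\qquad\Lambda_1=\Lambda_2=-\frac{22}{27}\frac{M_6^8}{M_5^3},\qquad M_4^2=\frac92\big(2\sqrt3-\pi\big)\frac{M_5^6}{M_6^4},\qquad H=\frac29\frac{M_6^4}{M_5^3}.
\ee
The stability conditions hold, since
\be
\beta=\frac56,\qquad\frac\cA{\cA_0}=\frac{3\sqrt3\,\pi-14}4\simeq0.58,\qquad\cB=\frac43-\frac\pi{2\sqrt3}\simeq0.43 .
\ee
No tuning of the masses or of the 4-brane tensions is involved. The Jacobian of $(\Lambda_1,\Lambda_2,\lambda)$ with respect to $(k_1,k_2,\alpha)$ is proportional to $\beta_1\beta_2\cB\neq0$. A stable solution therefore persists, and remains stable, under any small change of these parameters.

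\subsection{Scales of gravity}

With two 4-branes, the cross-over scale to 5d gravity is $r_c=M_4^2/4M_5^3=b/2a$. For the solutions above $Hr_c=q/2ps$, and (\ref{window}) with $p<1$ implies
\be\label{scale}
Hr_c<\frac12\cos\frac\alpha2 .
\ee
Stability thus places this scale inside the Hubble radius. The solutions show that self-acceleration is compatible with linear stability, but we do not claim that they fit cosmological data.

\subsection{Ghost-free solutions in higher codimensions}

The construction extends to any $N\ge2$. Take all $k_i=k<0$, all dihedral angles of the bulk equal to $\pi/2-\theta$, and weights $w_I=w_j=w_0(\epsilon/|k|)^j$ for $|I|=j$. Let $\epsilon$ and $\theta$ be small. On each intersection,
\be
K_i=k\,[1+O(\theta)],\qquad H_I^2=jk^2[1+O(\theta)],\qquad\alpha_{il}=\frac\pi2-\theta+O(\theta^2).
\ee
The codimension one branes have $\beta=1-(N+1)\epsilon>0$ and negative tension. For $j\geq2$, (\ref{C}) and (\ref{background}) give
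\begin{align}
\frac{(C_I)_{il}}{w_{j-2}}&=\delta_{il}+\frac1{N-j+2}+O(\epsilon,\theta),\\
\frac{\tau_I}{j\,w_{j-2}}&=\frac{j-1}2\,\theta-(N-j+3)\,\epsilon+O(\epsilon^2,\epsilon\theta,\theta^2).
\end{align}
All the matrices are positive. By the implicit function theorem, the tension of the 3-brane vanishes along a curve $\theta=6\epsilon/(N-1)+O(\epsilon^2)$. On this curve the tensions with $j<N$ are negative, because $3(j-1)/(N-1)<3<N-j+3$. So {\it in every codimension there are ghost-free de Sitter solutions with an empty 3-brane, a flat bulk of infinite volume, and no positive vacuum energy}.

\section{Selftuning configurations}

The selftuning solutions of \cite{ckt} have $k_i=K_i=0$ and $H^2=\kappa$. The tension of the 3-brane only fixes the angle,
\be
\frac\pi2-\alpha=\frac{\lambda-3M_4^2H^2}{4M_6^4}.
\ee
Here $\beta_i=\cB=\cD=1$, and $\cA>0$ implies $\cA_0>0$. By (\ref{stable6}), they are stable if and only if
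\be\label{selftuning}
2M_4^2M_6^4\sin\alpha<3\big[2M_{5,1}^3M_{5,2}^3+(M_{5,1}^6+M_{5,2}^6)\cos\alpha\big].
\ee
For equal 5d Planck masses, the stable range of tensions is
\be
\frac\pi2-2\arctan\frac{3M_5^6}{M_4^2M_6^4}<\frac{\lambda-3M_4^2H^2}{4M_6^4}<\frac\pi2 .
\ee
This range is never empty. It includes branes at a right angle when $3M_5^6>M_4^2M_6^4$.

The inequality $\cA>0$ does not involve $H$ in this case, which provides a check on our calculation. For the flat 3-brane of the cascading model, $a=M_5^3/2M_6^4$, $b=M_4^2/2M_6^4$ and $\alpha=\pi-\lambda/2M_6^4$. The inequality becomes $\tan(\lambda/4M_6^4)>2M_4^2M_6^4/3M_5^6$. At small tension this is $\lambda>\frac83M_4^2M_6^8/M_5^6$, which is the bound of \cite{drkt} once we note that their half-space $M_6^4$ equals our $2M_6^4$. A treatment with a thick 3-brane is given in \cite{sbisa}.

\section{Conclusions and open issues}

We have reduced the ghost problem for de Sitter solutions of intersecting brane-worlds to the positivity of the matrices (\ref{C}). No Kaluza--Klein mass has to be computed, since the identity (\ref{identity}) controls the Higuchi bound for the whole tower. In a 6d spacetime one more inequality, $\cB>0$, decides whether there is a tachyon.

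With a flat bulk and tensionless codimension one branes, adding dimensions never removes the ghost. Negative tension on the branes that contain our own can remove it, in any codimension, and the resulting 6d solutions are linearly stable in an open region of parameters. The selftuning solutions are stable in the range (\ref{selftuning}).

Several questions remain open. For $N>2$ we have excluded ghosts, but we have not analysed the scalar masses. Branes of negative tension rely on the $Z_2$ projection, and may have non-perturbative instabilities which a linear calculation cannot detect. We have not treated an anti-de Sitter bulk, where conditions at the conformal boundary enter. Finally, it would be interesting to know whether asymmetric solutions can evade the bound (\ref{scale}), and how non-linear effects screen the force (\ref{newton}).

\end{document}
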